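# Photon-Mediated Spin Interactions with Coherence Linear in the Cooperativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interaction-to-decay ratio of two atoms coupled through a cavity is usually limited to $J/\gamma\sim\sqrt\eta$, where $\eta$ is the cooperativity. We show that atoms with a fixed number of extra ground states can reach $J/\gamma\propto\eta$. A predetermined sequence of classical pulses implements the Ising rotation $e^{i\theta Z_AZ_B}$ with error at most $\min(50,\,220|\theta|)/\eta$ for every $\eta\ge220$. The sequence uses no measurement, feedback or auxiliary atom, and every spontaneous emission is counted as a failure. The atoms exchange photons that carry no information about the qubits, and they resend those that are lost. We also prove that, when spontaneous emission destroys a qubit, this scaling with $\theta$ and $\eta$ is optimal even for protocols with measurement and feedback. As an application, any spin model with two-body couplings can be simulated with an error inversely proportional to the cooperativity.

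## 1 Introduction

A cavity allows any two atoms in an array to interact by exchanging photons. The exchange competes with two kinds of decay: photons *leak* through the mirrors at rate $\kappa$, and excited atoms *scatter* into free space at rate $\Gamma$. For atom-cavity coupling $g$, the outcome depends on the cooperativity $\eta=4g^2/(\kappa\Gamma)$.

As reviewed by Schleier-Smith [1], detuning from the cavity trades one kind of decay for the other, and the best compromise gives $J/\gamma\sim\sqrt\eta$. Ref. [1] identifies this law as the obstacle to strongly interacting quantum simulation in optical cavities. The same square root appears in the errors of deterministic gates [2–4], in the failure probability of heralded gates [5], and in recent work on many-body chaos [6].

Several exceptions are known. Kastoryano, Reiter and Sørensen use cavity decay to prepare a fixed Bell state with error $O(1/\eta)$ [7], although this process does not act as a gate on unknown qubits. Closest to our work, Sørensen and Mølmer obtain a deterministic gate with error $O(\log\eta/\eta)$ by homodyne detection, feedback and gate teleportation [3]. They pay that error for each full gate, whereas continuous dynamics calls for an error that shrinks with the rotation angle. One can also shield the qubits from the cavity altogether, given separate communication atoms, readout, and a second kind of two-qubit gate [8].

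Here we let the cavity be the only link between the atoms, and we determine the optimal scaling. Our construction improves quadratically on the measurement-free gates above. Compared with Ref. [3], it removes the measurements, the feedback and the logarithm, and it makes the error proportional to the angle. We first describe how to send a single photon with little scattering, and then assemble such photons into an interaction. Finally, we derive the matching fundamental limit and discuss applications.

## 2 Fundamentals of Photon Exchange

### 2.1 Atoms, Cavity and Controls

Each atom has six stable doublets and one excited doublet. The qubit is the degree of freedom within a doublet, and we call the choice of stable doublet the atom's *label*. Two stable doublets form the legs of a $\Lambda$ system: a laser couples $|\mathrm L\rangle$ to the excited doublet $|e\rangle$, and the cavity couples $|\mathrm C\rangle$ to $|e\rangle$. On resonance,

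$$
H=\sum_{j=A,B}\Big(g\,a\,|e\rangle\langle \mathrm C|_j+\Omega_j(t)\,|e\rangle\langle \mathrm L|_j+\mathrm{h.c.}\Big).\tag{1}
$$

As in Ref. [3], the optical couplings act as the identity on the qubits. Leakage has jump operator $\sqrt\kappa\,a$, and $|e\rangle$ decays at total rate $\Gamma$.

We take unitaries on the stable states of a single atom to be ideal. In particular, any two labels can be moved onto the two legs. Between gates, each atom occupies a resting label that is uncoupled from the cavity.

### 2.2 Figure of Merit: Error per Unit Rotation

Our target is $U_\theta=e^{i\theta Z_AZ_B}$. Up to single-qubit gates, it suffices to consider $0<\theta\le\pi/4$. We define the error $\epsilon(\theta)$ as half the diamond distance between the actual channel and the ideal one. The ideal channel applies $U_\theta$ and restores the resting labels and the empty cavity, so the errors of successive gates at most add. An interaction of strength $J$ with decoherence rate $\gamma$ corresponds to $\theta/\epsilon=J/\gamma$ at small $\theta$.

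We will establish two results.

**Achievability.** *For any branching ratios of the excited state, there is a finite, predetermined pulse sequence with*

$$
\epsilon(\theta)\le\frac{50}{\eta}\quad(\eta\ge50),\qquad\text{and one with}\qquad
\epsilon(\theta)\le\frac{220\,\theta}{\eta}\quad(\eta\ge220).\tag{2}
$$

**Optimality.** *Suppose that scattering permanently removes an atom from the levels in use. Then every protocol with classical drives, including those with measurement and feedback (Sec. 4), has*

$$
\epsilon(\pi/4)\ge\frac1{5\eta}\quad(\eta\ge50),\qquad
\epsilon(\theta)\ge\frac{\theta}{10\,\eta}\quad(\eta\ge220).\tag{3}
$$

This model of scattering is the one adopted in Refs. [3,4]. Within it, the best possible $J/\gamma$ lies between $\eta/220$ and $10\eta$.

### 2.3 Passing a Single Photon

Transferring a photon between atoms with leakage probability $\ell$ costs a scattering probability of order $1/(\ell\eta)$. Minimizing the sum of the two gives the square-root law. We will instead keep $\ell$ of order unity and make the leakage harmless.

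Our elementary operation is a **pass** $(j\to j';\,k\to k')$. The sender places label $j$ on L and label $j'$ on C. The receiver places label $k$ on C and an unoccupied label $k'$ on L. Both lasers are then pulsed. Barring scattering, there are three cases.

1. If the sender is not in $j$, nothing happens.
2. If the sender is in $j$ and the receiver is in $k$, the sender ends in $j'$. With amplitude $\sqrt s$, the receiver moves to $k'$ and no photon escapes. With probability $\ell$, a photon leaks and the receiver stays in $k$.
3. If the sender is in $j$ and the receiver is not in $k$, the sender ends in $j'$ and a photon leaks.

For any parameter $0<r<\eta$, the pulses can be chosen so that

$$
\frac r{1+r}\Big(1-\frac{2r+1}\eta\Big)\le s\le\frac r{1+r},\qquad
\ell\le\frac1{1+r},\qquad
f\le\frac{(1+r)^2+r^2}{(1+r)\,\eta}.\tag{4}
$$

Here $f=1-s-\ell$ is the scattering probability in case 2. In case 3, the scattering probability is below $1/\eta$.

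Case 3 also provides a way to discard entropy. With the partner kept off leg C and its laser off, the sender's pulse **merges** label $j$ into label $j'$, even if $j'$ is already populated. Only the population in $j$ risks scattering.

---

**Box 1: Exact pulses for a pass**

We use the standard method of prescribing the photon's waveform and solving for the drives [9,10]. In case 2, write the state before any emission as

$$
u|\mathrm L,\mathrm C,0\rangle-ix|e,\mathrm C,0\rangle-c|\mathrm C,\mathrm C,1\rangle+iy|\mathrm C,e,0\rangle+v|\mathrm C,\mathrm L,0\rangle ,
$$

where the entries denote sender (S), receiver (R) and photon number. The amplitudes obey

$$
\begin{aligned}
\dot u&=-\Omega_Sx, & \dot x&=\Omega_Su-gc-\tfrac\Gamma2x, & \dot c&=g(x-y)-\tfrac\kappa2c,\\
\dot v&=\Omega_Ry, & \dot y&=gc-\Omega_Rv-\tfrac\Gamma2y .
\end{aligned}\tag{5}
$$

A leak leaves the system in the dark state $|\mathrm C,\mathrm C,0\rangle$.

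Choose a small rate $\lambda>0$, and set $T=\tanh\lambda t$, $\nu=2\lambda/\kappa$ and $w=1+r-\nu T$. The functions

$$
c=\sqrt{\frac{\ell\lambda}{2\kappa}}\,\operatorname{sech}\lambda t,\qquad
x=\frac{\kappa w}{2g}\,c,\qquad y=\frac{\kappa r}{2g}\,c
$$

solve the equation for $\dot c$ and satisfy $\kappa c^2dt=\frac\ell2\,dT$. Define $u,v\ge0$ by conservation of probability:

$$
u^2=\frac\ell2\int_T^1\Big(w+\frac{w^2}\eta\Big)dT'-x^2,\qquad
v^2=\frac\ell2\Big(r-\frac{r^2}\eta\Big)(1+T)-y^2 .
$$

The conditions $u(-\infty)=1$ and $s=v(+\infty)^2$ give

$$
\frac1\ell=1+r+\frac{(1+r)^2+\nu^2/3}{\eta},\qquad
s=\Big(r-\frac{r^2}\eta\Big)\ell,\qquad
f=\frac{(1+r)^2+r^2+\nu^2/3}{\eta}\,\ell .
$$

These values satisfy Eq. (4) strictly at $\nu=0$, and hence for small $\lambda$.

Both $u^2/(1-T)$ and $v^2/(1+T)$ are polynomials in $T$ that tend to positive constants as $\lambda\to0$. For small $\lambda$, the drives

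$$
\Omega_S=\frac{\dot x+gc+\Gamma x/2}{u},\qquad \Omega_R=\frac{gc-\dot y-\Gamma y/2}{v}
$$

are therefore smooth and bounded. They solve the equations for $\dot x$ and $\dot y$ by construction. Differentiating $u^2$ and $v^2$ gives the remaining two equations.

For case 3, note that $\Omega_S=\sqrt{\lambda(1+T)}\,h(T)$, where $h$ is positive on $[-1,1]$ and both $h$ and $h'$ are bounded uniformly in small $\lambda$. Thus $\|\Omega_S\|_\infty^2$ and $\|\dot\Omega_S\|_2$ are both $O(\lambda)$.

The amplitudes $(u,x,c)$ now obey the first line of Eq. (5) with $y=0$. At late times $\Omega_S$ tends to a positive constant, for which this damped system has no dark state. The emission is therefore complete. If $f_0$ is the scattering probability, then $\kappa\|c\|_2^2=1-f_0$, and the relation $gx=\dot c+\kappa c/2$ gives

$$
f_0=\Gamma\|x\|_2^2=\frac{1-f_0}\eta+\frac\Gamma{g^2}\|\dot c\|_2^2 .
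$$

The cavity amplitude satisfies

$$
\ddot c+\tfrac{\kappa+\Gamma}2\,\dot c+\big(g^2+\tfrac{\kappa\Gamma}4\big)c=g\,\Omega_Su .
$$

This damped oscillator has a bounded frequency response, so Parseval's theorem bounds $\|\dot c\|_2$ by a $\lambda$-independent constant times

$$
\Big\|\tfrac d{dt}(\Omega_Su)\Big\|_2\le\|\dot\Omega_S\|_2+\|\Omega_S\|_\infty^2/\sqrt\Gamma=O(\lambda).
$$

Hence $f_0=1/(1+\eta)+O(\lambda^2)$, which is below $1/\eta$ for small $\lambda$. ∎

---

## 3 Photon-Mediated Interactions by Handshake

We will generate the interaction by interfering two paths. On one, the atoms stay silent. On the other, they pass a photon back and forth, and each applies $Z$ to its own qubit along the way. A leaked photon reveals which path was taken, but it reveals nothing about the qubits. The atoms can therefore finish the interrupted path and try again.

Recovery from photon loss by repetition was developed for measurement-based protocols in Refs. [11–13]. Our task is to do the bookkeeping inside the atoms, through the lossy cavity itself, using only $O(1)$ photons on average.

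Throughout this section, we follow the evolution in which no scattering occurs and resolve it into branches according to the leaked photons. These photons need not be detected. Every pulse is applied unconditionally, and it acts only on the branches with the appropriate label.

Atom A uses the labels $\mathsf{done}$, $\mathsf{todo}$, $\mathsf{redo}$, $\mathsf{wait}$, $\mathsf{park}$ and $\star$. Atom B uses $0$, $1$ and $\star$. The resting labels are $\mathsf{done}$ and $0$, and an atom in $\star$ holds the excitation that is being passed.

### 3.1 Acknowledged Messages

A **ping** $(k\to k';\,\mathsf x)$ consists of two passes:

- a request $(\star\to\mathsf x;\,k\to\star)$ from A to B;
- a reply $(\star\to k';\,\mathsf x\to\star)$ from B to A.

In a ping with $k\to k'$ equal to $0\to1$, and only then, B applies $Z_B$ to its $\star$ doublet between the passes.

A ping does nothing unless A starts in $\star$. If B is listening, meaning that it starts in $k$, the outcomes are as follows.

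| Event | Final labels (A, B) | Weight |
|---|---|---|
| Both photons arrive | $(\star,k')$ | amplitude $s$ |
| Request leaks | $(\mathsf x,k)$ | probability $\ell$ |
| Reply leaks | $(\mathsf x,k')$ | probability $s\ell$ |

If B is not listening, A ends in $\mathsf x$ and B is unchanged.

When no reply arrives, A cannot tell whether $Z_B$ was applied. We resolve this as in classical stop-and-wait communication [14]: A repeats the request until it is acknowledged, and B's label prevents it from acting twice. The routine **deliver** $(\mathsf x\to\mathsf y)$ repeats the following cycle, with $r=3/2$:

1. Swap $\mathsf x$ with the empty label $\star$, ping $(0\to1;\mathsf x)$, and merge A's label $\star$ into $\mathsf y$.
2. Swap $\mathsf x$ with $\star$, ping $(1\to1;\mathsf x)$, and merge A's label $\star$ into $\mathsf y$.

After the last cycle, B is reset by merging $1$ into $0$. For now we let the cycle repeat indefinitely, and we truncate it in Sec. 3.5.

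A branch with A in $\mathsf x$ ends with labels $(\mathsf y,0)$. It receives exactly one factor $Z_B$ if B started in $0$, and none if B started in $1$. Its scattering probability is below $20/\eta$. Other branches are affected only by the final reset.

The scattering does not grow with the number of cycles, because an acknowledged branch is dark. This is the reason that no logarithm appears in our error.

---

**Box 2: Cost of a reliable message**

Measure scattering probabilities in units of $1/\eta$. For $r=3/2$, Eq. (4) gives $s\le0.6$, $\ell\le0.4$ and $\eta f\le3.4$. A ping costs at most $3.4\times1.6=5.44$ if B is listening, and at most $1$ otherwise. A merge costs at most $1$.

Let $R_0$ be the remaining cost at the start of step 1 with B in $0$. Let $R_1$ be the remaining cost at the start of step 2 with B in $1$. Neither includes the final reset. The table gives

$$
R_1\le5.44+0.36+0.64\,(1+R_1),\qquad
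R_0\le5.44+0.36+0.4\,(1+R_0)+0.24\,R_1 .
$$

Hence $R_1<17.9$ and $R_0<17.5$. Entering step 1 with B in $1$ costs at most $1+R_1$, and the reset adds at most $1$. The total is below $20$ in either case.

Every cycle contains a ping to which B listens. The unacknowledged weight therefore falls by at least a factor $1-s^2$ per cycle. ∎

---

### 3.2 Interference of Two Paths

We now use $r=4$ and write $q=s^4$. An **attempt** with parameters $(\tau,\beta)$ starts with A in a label $\mathsf m$ and B in $0$. The labels $\star$, $\mathsf{wait}$ and $\mathsf{redo}$ are empty. There are three steps.

1. Rotate $|\mathsf m\rangle\to\sqrt{1-p}\,|\mathsf m\rangle+i\sqrt p\,Z_A|\star\rangle$, with $p=\tau^2/(q+\tau^2)$.
2. Ping $(0\to1;\mathsf{wait})$, and then ping $(1\to0;\mathsf{redo})$.
3. Rotate the pair $(\mathsf m,\star)$ by the angle $\beta$.

The first ping applies $Z_B$, and the second erases B's record of it. If no photon leaks, both paths leave B in $0$, and they interfere in step 3. Since $\sqrt p\,s^2=\tau\sqrt{1-p}$, a qubit state $|\psi\rangle$ becomes

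$$
\sqrt{1-p}\,\Big[|\mathsf m\rangle\big(\cos\beta+i\tau\sin\beta\,Z_AZ_B\big)+|\star\rangle\big(-\sin\beta+i\tau\cos\beta\,Z_AZ_B\big)\Big]|\psi\rangle .\tag{6}
$$

Each operator in parentheses is proportional to a known Ising rotation.

If a photon leaks in the second ping, A is left in $\mathsf{redo}$ and the qubits have received $Z_AZ_B$. If a photon leaks in the first ping, A is left in $\mathsf{wait}$. In that case $Z_A$ has been applied, and $Z_B$ has been applied if and only if B is in $1$.

Thus, once $\star$ has been vacated, deliver $(\mathsf{wait}\to\mathsf{redo})$ brings **every branch with a leak to the labels $(\mathsf{redo},0)$ and the qubit state $Z_AZ_B|\psi\rangle$**. None of the branch probabilities depends on $|\psi\rangle$.

### 3.3 Rotations by an Arbitrary Angle

For $\tau=1$, the two terms in Eq. (6) have equal weight. They apply $U_\beta$ and $iZ_AZ_BU_\beta$, so the second can be corrected by one delivery.

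To implement $U_\theta$, we move A to $\mathsf{todo}$ and run the following **loop** for rounds $n=0,1,2,\dots$:

1. Make an attempt from $\mathsf{todo}$ with $\tau=1$ and $\beta=\theta+n\pi/2$.
2. Merge $\mathsf{todo}$ into $\mathsf{done}$. Then swap $\star$ into $\mathsf{todo}$ and apply $Z_A$ to that doublet.
3. Deliver $(\mathsf{wait}\to\mathsf{redo})$.
4. Deliver $(\mathsf{todo}\to\mathsf{done})$.
5. Swap $\mathsf{redo}$ into $\mathsf{todo}$.

A branch that enters round $n$ in $\mathsf{todo}$ has accumulated $(Z_AZ_B)^n$. Because $U_{\theta+n\pi/2}(Z_AZ_B)^n\propto U_\theta$, every branch that reaches $\mathsf{done}$ has undergone exactly the target gate. The unfinished weight falls geometrically with $n$.

The channel is therefore $(1-P)\,\mathcal U_\theta+P\,\mathcal N$. Here $P$ is the input-independent probability of scattering, $\mathcal U_\theta$ is the ideal channel, and $\mathcal N$ is some other channel. The error is at most $P$.

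---

**Box 3: Error of the loop**

For $r=4$, Eq. (4) gives $s\le0.8$, $\ell\le0.2$, $\eta f\le8.2$ and

$$
0.8192-\frac{29.5}\eta\le2q\le0.8192 .\tag{7}
$$

Let $K$ be the scattering probability per unit weight launched into $\star$. It includes the four passes, the delivery after a failed first ping, and the reset of B after a lost second request:

$$
\eta K\le8.2\,(1+0.8+0.8^2+0.8^3)+20\times0.36+0.128<31.6 .
$$

The launched weight is $p=1/(1+q)$. A fraction $1-q-K$ of it proceeds to the next round.

The state in Eq. (6) has weight $2pq$. Half of this is merged and half is delivered, so it scatters with conditional probability $K'\le10.5/\eta$.

None of these weights depends on $\beta$. Therefore

$$
P=p\,\big[K+2qK'+(1-q-K)P\big],\qquad\text{or}\qquad P=\frac{K+2qK'}{K+2q}.
$$

The last expression increases with $K$, so we may replace $K$ by $31.6/\eta$. By Eq. (7), the denominator is then at least $0.8192$. Hence

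$$
P\le\frac1\eta\Big(\frac{31.6}{0.8192}+10.5\Big)<\frac{49.1}\eta .\tag{8}
$$

∎

---

### 3.4 Weak Rotations

The loop costs the same for every angle. To obtain an error proportional to $\theta$, we precede it with one weak attempt, in which the atoms almost always remain silent. The idea of using a weak resource for a weak gate goes back to Cirac, Dür, Kraus and Lewenstein [15]. Vollbrecht and Cirac applied a related approach to quantum simulation with photodetection and feedback [13].

For $\theta>1/4$, Eq. (8) is already below $220\,\theta/\eta$. For $\theta\le1/4$, we proceed as follows.

1. Make an attempt directly from $\mathsf{done}$, with $\tau^2=\theta/2$ and $\tau\tan\beta=\tan\theta$. By Eq. (6), the part left in $\mathsf{done}$ has undergone $U_\theta$. The part in $\star$ has undergone $U_\phi$ for a known angle $\phi$.
2. Swap $\star$ into $\mathsf{park}$, and deliver $(\mathsf{wait}\to\mathsf{redo})$.
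3. Swap $\mathsf{redo}$ into $\mathsf{todo}$, and run the loop for the angle $\theta-\pi/2$.
4. Swap $\mathsf{park}$ into $\mathsf{todo}$, and run the loop for the angle $\theta-\phi$.

Again, every branch without scattering ends in the resting labels with $U_\theta$ applied. The part left in $\mathsf{done}$ by step 1 is dark from then on, so only a weight $O(\theta)$ ever enters the loops.

---

**Box 4: Coherence of the weak interaction**

Let $\eta\ge220$. By Eq. (7), the launched weight is $p\le\theta/(2q)\le\theta/0.685$. The fraction of it that reaches $\mathsf{redo}$ is at most $\ell(1+s+s^2+s^3)\le0.5904$.

For $\theta\le1/4$ we have $\tan\theta\le1.022\,\theta$. The weight placed in $\mathsf{park}$ is thus at most

$$
\tan^2\beta+\tau^2=\frac{2\tan^2\theta}{\theta}+\frac\theta2\le2.6\,\theta .
$$

Using the bounds on $K$ and $P$ from Box 3, the total scattering probability is at most

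$$
\frac\theta\eta\left[\frac{31.6+0.5904\times49.1}{0.685}+2.6\times49.1\right]<\frac{217\,\theta}\eta .\tag{9}
$$

∎

---

### 3.5 Finite Pulse Sequences

Equations (8) and (9) leave a margin below Eq. (2), which we use to make the sequence finite.

First, stop each loop and each delivery after $O(\log\eta)$ repetitions, and count unfinished branches as failures. Their weight decays geometrically, so it can be made an arbitrarily small multiple of $1/\eta$. For a weak rotation, it carries an additional factor $O(\theta)$. The sequence then contains $O(\log^2\eta)$ passes.

Second, restrict each pulse to a finite time window. The amplitudes in Box 1 approach their limits exponentially as $t\to\pm\infty$, and the evolution is contractive. Each truncated pass therefore converges to the ideal pass as its window grows. There are finitely many passes, so their combined error can also be kept within the margin. This completes the proof of Eq. (2).

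## 4 The Limit on Photon-Mediated Entanglement

Could a more elaborate protocol do better? We now allow the two atoms any finite level structure, with excited states decaying at rate $\Gamma$. The cavity coupling is

$$
g\,(aS^\dagger+a^\dagger S),\qquad S=\Sigma_A+\Sigma_B,\qquad \Sigma_j^\dagger\Sigma_j\le\Pi_j,
$$

where $\Pi_j$ projects onto the excited states of atom $j$.

A protocol may use arbitrary single-atom Hamiltonians and measurements, cavity detunings, and classical drives of the cavity. It may also measure the leaked light in any way, and all controls may depend on earlier outcomes. The cavity starts empty, its input is vacuum or coherent light, and leaked light is not sent back. The duration and the number of measurements are finite but otherwise unrestricted.

A classical cavity drive can be removed by displacing $a$, which turns it into local drives of the atoms and a known displacement of the output. We work in this frame. Let $P$ be the probability that any scattering occurs. Let $M$ be the mean number of photons that leak while no scattering has yet occurred.

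Suppose the atoms start in a product state. Let the target $|\chi\rangle$ have squared overlap at most $\mu$ with every product state. Let $1-\delta$ be the probability of ending in $|\chi\rangle$ without scattering. We will show that

$$
M\le2\eta P,\qquad \sqrt{(1-\mu)(1-\delta)}-\sqrt{\mu\delta}\le(2\eta MP)^{1/4}.\tag{10}
$$

These inequalities account for both scaling laws. For a Bell state ($\mu=1/2$) and $\delta\to0$, they require

$$
MP\ge\frac{1-o(1)}{8\eta}.
$$

Any scheme whose error is at least a fixed fraction of $M$ is therefore confined to $\delta=\Omega(\eta^{-1/2})$, the law of Ref. [1]. Conversely, a maximally entangling gate with error $O(1/\eta)$ *must* leak at least of order one photon.

The derivation compares the true evolution with one in which the atoms are disconnected. It is in the spirit of the hybrid argument for quantum query bounds [16] and of limits on nondestructive optical detection [17].

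---

**Box 5: Limit set by the cooperativity for arbitrary protocols**

Represent the leaked light and all measurement records as parts of a pure state. Measurements are then isometries, and feedback is a Hamiltonian controlled by the records.

Let $\Psi(t)$ be the unnormalized state in which no scattering has occurred. Let $\Phi(t)$ evolve under the same controls, but with the coupling to $a$ switched off and the excited-state damping raised to $\Gamma+\Gamma'$, where $\Gamma'>0$.

In $\Phi$ the cavity stays empty, so $a\Phi=0$. Its atoms experience only local operations and classical communication, so their state is separable.

Write $\Pi=\Pi_A+\Pi_B$, so that $S^\dagger S\le2\Pi$, and define

$$
x=\|\Pi^{1/2}\Psi\|,\qquad y=\|\Pi^{1/2}\Phi\|,\qquad z=\|a\Psi\| .
$$

With $X^2=\int x^2dt$ and $Z^2=\int z^2dt$, we have $P=\Gamma X^2$ and $M=\kappa Z^2$.

*Photon number.* Measurements leave $z$ unchanged. Between them,

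$$
\frac{d}{dt}z^2\le-\kappa z^2+2\sqrt2\,g\,xz .
$$

Integrating from $z(0)=0$ and applying the Cauchy–Schwarz inequality gives

$$
M\le2\sqrt2\,gXZ=\sqrt{2\eta MP}.
$$

This is the first part of Eq. (10).

*Distance from the disconnected evolution.* Measurements also preserve $D=\|\Psi-\Phi\|^2$. Between them, the squared norms of $\Psi$ and $\Phi$ decrease at rates $\Gamma x^2$ and $(\Gamma+\Gamma')y^2$. Because $a\Phi=0$, leakage does not affect the overlap, and

$$
\frac d{dt}\langle\Phi|\Psi\rangle=-\Big(\Gamma+\frac{\Gamma'}2\Big)\langle\Phi|\Pi|\Psi\rangle-ig\langle S\Phi|a\Psi\rangle .
$$

It follows that

$$
\dot D\le-\Gamma(x-y)^2-\Gamma'y^2+y\big(\Gamma'x+2\sqrt2\,gz\big)\le\frac{(\Gamma'x+2\sqrt2\,gz)^2}{4\Gamma'} .
$$

Since $D(0)=0$, the final distance satisfies

$$
D\le\frac{(\Gamma'X+2\sqrt2\,gZ)^2}{4\Gamma'} .
$$

The infimum of this bound over $\Gamma'$ is $2\sqrt2\,gXZ=\sqrt{2\eta MP}$.

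*Distance required for entanglement.* Let $Q$ project the atoms onto $|\chi\rangle$. By the Cauchy–Schwarz inequality, the function

$$
F(V)=\sqrt{1-\mu}\,\|QV\|-\sqrt\mu\,\|(1-Q)V\|
$$

has Lipschitz constant at most one. Separability gives $\|Q\Phi\|^2\le\mu\|\Phi\|^2$, and hence $F(\Phi)\le0$. Also $\|Q\Psi\|^2=1-\delta$ and $\|(1-Q)\Psi\|^2\le\delta$. Therefore, for every $\Gamma'$,

$$
\sqrt D\ge F(\Psi)\ge\sqrt{(1-\mu)(1-\delta)}-\sqrt{\mu\delta}.
$$

This proves the second part of Eq. (10).

*Gate errors.* Combining the two parts with $P\le\delta$ yields

$$
\delta\ge\left[1+\frac{(\sqrt{2\eta}+\sqrt\mu)^2}{1-\mu}\right]^{-1}.\tag{11}
$$

When scattering removes an atom permanently, $\delta$ is simply the infidelity of the final state.

The state $U_{\pi/4}|{+}{+}\rangle$ has $\mu=1/2$. For $\eta\ge50$ the bracket in Eq. (11) is then at most $5\eta$, which gives the first bound in Eq. (3).

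For any $0<\theta\le\pi/4$, choose an integer $n$ with $\pi/6\le n\theta\le\pi/3$, and apply the protocol $n$ times to $|{+}{+}\rangle$. We may take $\mu=3/4$, and the infidelity is at most $n\epsilon(\theta)$. For $\eta\ge220$ the bracket is at most $9\eta$, so

$$
\epsilon(\theta)\ge\frac1{9n\eta}\ge\frac\theta{3\pi\eta}>\frac\theta{10\eta}.
$$

∎

---

## 5 Applications in Quantum Computation and Simulation

### 5.1 Nonlocal Gates

The rotation $U_{\pi/4}$ is locally equivalent to a controlled-$Z$ gate. For comparison, the geometric gate of Jandura *et al.* has a leading-order average infidelity of $3.98/\sqrt\eta$ in our convention [4]. Our worst-case bound $50/\eta$ falls below this expression at $\eta\approx160$. It is eight times smaller at $\eta=10^4$ and eighty times smaller at $\eta=10^6$.

Resting atoms are uncoupled from the cavity, so the bound holds for any pair in an array of any size. In particular, $N$ successive gates map a Pauli string of weight $N$ onto an ancilla with error at most $50N/\eta$.

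### 5.2 Programmable Spin Models

Consider a spin Hamiltonian on an arbitrary graph,

$$
H_{\rm spin}=\sum_{i<j}\sum_{\alpha,\alpha'}J_{ij}^{\alpha\alpha'}\sigma_i^\alpha\sigma_j^{\alpha'}+\sum_i\mathbf h_i\cdot\boldsymbol\sigma_i ,
$$

and let $W=t\sum|J_{ij}^{\alpha\alpha'}|$ be the total interaction angle in time $t$. Each two-body factor in a Trotter decomposition [18] is locally equivalent to some $U_\theta$. The angles sum to $W$ however finely time is divided, so refining the steps removes the Trotter error without raising our bound on the cavity error.

For $\eta\ge220$, the evolution $e^{-iH_{\rm spin}t}$ can therefore be implemented, without measurement, with error

$$
\epsilon\le\frac{220\,W}{\eta}.\tag{12}
$$

The margin in Eq. (9) absorbs the residual Trotter error of a sufficiently fine, finite decomposition. At fixed accuracy, the accessible evolution time now grows as $\eta$ rather than $\sqrt\eta$. This applies, for example, to spin-1/2 versions of the Sachdev–Ye and treelike models discussed in Ref. [1].

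### 5.3 Challenges and Prospects

Our bounds concern the errors caused by $\kappa$ and $\Gamma$. The construction needs twelve controllable stable states per atom and equal optical couplings for the two qubit states. It is also slow: even a weak rotation takes $O(\log^2\eta)$ passes, each long compared with $1/\kappa$. Imperfect local control and ground-state decoherence would add errors that we have not included.

The constants are not optimized. For weak rotations, Eq. (2) improves on the geometric gate of Ref. [4] only above $\eta\approx2\times10^3$. The gain is therefore most relevant to cavities well beyond the optical cooperativities $\eta\lesssim10^2$ surveyed in Ref. [1].

The lower bound assumes that scattering is fatal, and it does not restrict codes that correct atom loss across many atoms. Within that assumption, the scaling of the best two-atom interaction is settled at $J/\gamma=\Theta(\eta)$. It remains open how few atomic levels suffice, and whether the collectively enhanced ratio $\sqrt{n\eta}$ for ensembles of $n$ atoms admits a similar improvement.
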